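\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem*{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{teo}{Theorem}

\begin{document}
\title{A Short Construction of the Green Matrix\\
for Fractional Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eidelman and Kochubei constructed and estimated the Green matrix of the
Cauchy problem for a time-fractional diffusion equation with H\"older
coefficients. We give a short self-contained proof of their theorem. The
kernels are transforms in time of the ordinary parabolic fundamental
solution, and their estimates come from one inequality for an integral
over a half-line. Some of the original assertions are false as printed,
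namely certain estimates in dimension four and the H\"older exponent in
time. For these we give counterexamples and prove corrected versions.
\end{abstract}

\section{INTRODUCTION}

The subject of this paper is the Cauchy problem
\begin{gather}
\left( \D u\right) (t,x)-Bu(t,x)=f(t,x),\quad 0<t\le T,\ x\in \Rn ,
\label{eq}\\
u(0,x)=u_0(x).\label{ic}
\end{gather}
Here $0<\alpha <1$, the Caputo derivative is defined by
$$
\D u=\partial_tI^{1-\alpha}u-\frac{t^{-\alpha}}{\Gamma (1-\alpha )}u(0,x),
\qquad (I^\rho w)(t)=\frac1{\Gamma (\rho )}\int\limits_0^t
(t-\tau )^{\rho -1}w(\tau )\,d\tau ,
$$
and $B=\sum a_{ij}(x)\partial_i\partial_j+\sum b_j(x)\partial_j+c(x)$ is a
uniformly elliptic operator.

Such equations serve as models of slow diffusion in disordered media
\cite{MK}. For $B=\Delta$ the fundamental solution was expressed through
Fox's H-function by Schneider and Wyss \cite{SW} and by Kochubei \cite{K1}.
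Variable coefficients were treated by Eidelman and Kochubei \cite{EK}. Our
aim is a simpler proof of their main theorem.

We use their terminology. A function $u$ satisfying \eqref{eq} and
\eqref{ic} is a {\it classical solution} if $u(t,\cdot )\in C^2(\Rn )$ for
$t>0$, while $u(\cdot ,x)\in C[0,T]$ and
$I^{1-\alpha}u(\cdot ,x)\in C^1(0,T]$ for every $x$. A pair $\{ Z,Y\}$ is a
{\it Green matrix} if
\begin{equation}\label{rep}
u(t,x)=\int\limits_{\Rn}Z(t,x;\xi )u_0(\xi )\,d\xi
+\int\limits_0^td\tau \int\limits_{\Rn}Y(t-\tau ,x;\xi )f(\tau ,\xi )\,d\xi
\end{equation}
is a classical solution for all data of the following kind:
\begin{description}
\item[(i)] $u_0$ is bounded and continuous, and for $n>1$ also locally
H\"older continuous;
\item[(ii)] $f$ is bounded and continuous on $[0,T]\times \Rn$, and locally
H\"older continuous in $x$ (as usual, uniformly in $t$).
\end{description}

In \cite{EK} the Levi method is applied to the fractional equation itself.
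The parametrix is then an H-function with a singularity at $x=\xi$ whose
form depends on $n$. This calls for asymptotic expansions in several ranges
of dimensions, convolution inequalities for singular kernels, and separate
iterations for $Z$ and $Y$. Nonnegativity requires in addition a fractional
maximum principle.

Another route is the subordination principle \cite{Pr,Ba,BM}, which writes
solutions of \eqref{eq} as integrals of solutions of $\partial_sv=Bv$ over
$0<s<\infty$. Three works based on it are closest to ours. Kochubei
\cite{K2} subordinates the equation with frozen coefficients. This removes
the H-functions and covers systems, but the fractional Levi method remains.
Johnston and Kolokoltsov \cite{JK} subordinate the parabolic fundamental
solution with variable coefficients, and estimate $Z$ and its spatial
derivatives by means of the asymptotics of stable densities and Laplace's
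method. Chen, Kim, Kumagai and Wang \cite{CKKW} give the corresponding
formula and two-sided bounds for $Y$, and obtain strong solutions for data
in the domain of a semigroup generator. To our knowledge, the latter two
works do not deal with the remainders $Z-Z_0$, $Y-Y_0$ estimated in
\cite{EK}, or with classical solutions for the data (i), (ii).

Thus our formulas for $Z$ and $Y$ are known. We show that the whole theorem
follows quickly from them if one subordinates the Gaussian parametrix and
the classical Levi remainder separately. Asymptotic analysis is replaced by
an elementary bound with a free parameter. A choice of this parameter
produces the decay in $x-\xi$, and it also absorbs the exponential growth
of the parabolic kernels as $s\to \infty$. The infinite time interval,
named in \cite{K2} as the obstacle to this approach, therefore causes no
difficulty. We include a proof of the classical parabolic facts we need, so
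that no fundamental solution is taken for granted. Apart from basic
analysis, the proof quotes only Hankel's formula for $1/\Gamma$, the
uniqueness of the Laplace transform, and Bernstein's theorem.

Sect. 2 states the results and compares them with \cite{EK}, listing the
places where the printed statement has to be corrected. Sect. 3 contains
four lemmas. The kernels are estimated in Sect. 4, and the formula
\eqref{rep} is verified in Sect. 5. Sect. 6 adds what is special to $n=1$.
Sect. 7, which is not part of the proof, shows that the corrections are
necessary.

\section{MAIN RESULTS}

The coefficients are real, $a_{ij}=a_{ji}$, and the hypotheses are those of
\cite{EK}.
\begin{description}
\item[(B${}_1$)] $a_{ij},b_j,c$ are bounded and satisfy a H\"older
condition on $\Rn$ with an exponent $\gamma \in (0,1]$.
\item[(B${}_2$)] The eigenvalues of $A(x)=(a_{ij}(x))$ are bounded below by
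a constant $\delta >0$.
\end{description}
Throughout, $0<t\le T$, and $C,\sigma ,\omega$ are positive constants that
may change from one occurrence to the next. Put
$$
\E (z)=\exp \left( -\sigma z^{\frac2{2-\alpha}}\right) ,\qquad
\Lambda_k(z)=\begin{cases}
\E (z), & k<0,\\
(1+|\log z|)\,\E (z), & k=0,\\
z^{-k}\E (z), & k>0.\end{cases}
$$
If $k\le k'$, then $\Lambda_k\le C\Lambda_{k'}$, with a smaller $\sigma$ on
the right.

\medskip
{\bf 2.1.} {\it Frozen coefficients}. Let
$\{ Z_0(t,x-\xi ;\zeta ),Y_0(t,x-\xi ;\zeta )\}$ be the Green matrix for the
operator $\sum a_{ij}(\zeta )\partial_i\partial_j$; it is written out in
Sect. 4.1.

\begin{prop}
Let $x\ne 0$, $z=t^{-\alpha /2}|x|$, $|m|\le 3$. Uniformly in $\zeta$,
\begin{align*}
|D_x^mZ_0(t,x;\zeta )|&\le Ct^{-\alpha (n+|m|)/2}\Lambda_{n+|m|-2}(z),\\
|D_x^mY_0(t,x;\zeta )|&\le Ct^{\alpha -1-\alpha (n+|m|)/2}
\Lambda_{n+|m|-4}(z),\\
|\D Z_0(t,x;\zeta )|&\le Ct^{-\alpha (n+2)/2}\Lambda_{n-2}(z).
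\end{align*}
For odd $|m|$, $\Lambda_0$ may be replaced by $\E$ in the first two
estimates. For $n=1$, every $\Lambda_k$ may be replaced by $\E$.
\end{prop}

{\bf 2.2.} {\it Variable coefficients}.

\begin{teo}
a) The problem \eqref{eq}, \eqref{ic} has a Green matrix
$$
Z=Z_0(t,x-\xi ;\xi )+V_Z(t,x;\xi ),\qquad
Y=Y_0(t,x-\xi ;\xi )+V_Y(t,x;\xi ),
$$
such that for $x\ne \xi$, $z=t^{-\alpha /2}|x-\xi |$ and $|m|\le 2$
\begin{align}
|D_x^mV_Z|&\le Ct^{\alpha (\gamma -n-|m|)/2}\Lambda_{n+|m|-2-\gamma}(z),
\label{VZ}\\
|D_x^mV_Y|&\le Ct^{\alpha -1+\alpha (\gamma -n-|m|)/2}
\Lambda_{n+|m|-4-\gamma}(z).\label{VY}
\end{align}
The bounds with $|m|=2$ hold also for $\D V_Z$ and $\D V_Y$, respectively.
For $n=1$, every $\Lambda_k$ may be replaced by $\E$.

b) Let $u$ be the solution \eqref{rep}, $0\le \lambda <1-\alpha$,
$\nu \ge \alpha +\lambda$. The inequality
\begin{equation}\label{hol}
|t^\nu u(t,x)-\tau^\nu u(\tau ,x)|\le C(t-\tau )^{\alpha +\lambda},
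\quad x\in \Rn ,
\end{equation}
holds for $\tau =0$. It holds for all $0\le \tau <t\le T$ provided that
\begin{equation}\label{fhol}
|f(t,x)-f(\tau ,x)|\le C(t-\tau )^\lambda ,\quad 0\le \tau <t\le T,\
x\in \Rn ,
\end{equation}
which is no restriction when $f=0$ or $\lambda =0$.

c) $Z\ge 0$ and $Y\ge 0$.
\end{teo}

{\bf 2.3.} {\it Comparison with the original statement}. The estimates of
$V_Z,V_Y$ in \cite{EK} form a list (i)--(vii) with a parameter
$\gamma_0\in (0,\gamma )$. Items (i) and (vii), and the case $m=0$ of (ii),
are contained directly in part a). In the other cases $n\ge 2$ and
$n+|m|\ge 3$. Raising the index of $\Lambda$ in \eqref{VZ}, \eqref{VY} to
$n+|m|-2-\gamma +\varepsilon$, where $\varepsilon >0$, we get
\begin{equation}\label{eps}
|D_x^mV_Z|+t^{1-\alpha}|D_x^mV_Y|\le Ct^{\frac{\alpha \varepsilon}2-\alpha}
|x-\xi |^{2-n-|m|+\gamma -\varepsilon}\E (z).
\end{equation}
The choice $\varepsilon =\gamma_0$ gives the rest of (ii), item (vi), and the
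bounds for $V_Z$ in (iii) and (v). The choice
$\varepsilon =(\gamma +\gamma_0)/2$ gives the bounds for $V_Y$ in (iii) and
(v). Our Proposition, read separately for $z\le 1$ and $z\ge 1$, gives
Propositions 1 and 2 of \cite{EK}. The only departures from the printed text
are the following.

\smallskip
1) Item (iv) asserts that for $n=4$, $|m|\le 1$, $0<\gamma_0<\gamma /2$,
\begin{equation}\label{iv}
t^{\alpha -\frac{(\gamma -\gamma_0)\alpha}2}|D_x^mV_Z|
+t^{1-\frac{(\gamma -\gamma_0)\alpha}4}|D_x^mV_Y|
\le C|x-\xi |^{-2-|m|+\gamma -2\gamma_0}\E (z).
\end{equation}
By \eqref{eps} with $\varepsilon =2\gamma_0$, this is true for the first term
if $\gamma_0\ge \gamma /3$, and for the second if $\gamma_0\ge \gamma /5$.
For smaller $\gamma_0$ it is false in general (Sect. 7.1). If the letter
$\gamma$ in \eqref{iv} is read as half the H\"older exponent of the
coefficients, then \eqref{eps} gives \eqref{iv} for all $\gamma_0$.

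2) For $n=4$, $1\le |m|\le 3$ and $z\le 1$ we obtain
$|D_x^mY_0|\le Ct^{-\alpha -1}|x|^{-|m|}$. The smaller bounds (2.14)--(2.16)
of \cite{EK} are false (Sect. 7.2); this discrepancy was also noticed by
Durdiev \cite{Du}. In (2.10) of \cite{EK} with $n=2$, the factor
$t^{-\alpha}$ is a misprint for $t^{-2\alpha}$.

3) In \cite{EK}, H\"older continuity of $t^\nu u(\cdot ,x)$ on $[0,T]$ with
the exponent $\alpha +\lambda$ is asserted without \eqref{fhol}. The argument
given there for the terms containing $f$ concerns only $\tau =0$. The
assertion is false without \eqref{fhol}, and the exponent in \eqref{fhol}
cannot be lowered (Sect. 7.3).

\section{AUXILIARY RESULTS}

{\bf 3.1.} {\it A family of transforms}. Fix $\vartheta \in (\pi /2,\pi )$
with $\alpha \vartheta <\pi /2$, and put $\kappa =\cos \alpha \vartheta >0$.
Let $L_R$ be the boundary of the region
$\{ |q|>R,\ |\arg q|<\vartheta \}$, oriented upwards. For $\mu \in \mathbb R$,
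$t>0$, $s\ge 0$ set
$$
\varphi_\mu (t,s)=\frac1{2\pi i}\int\limits_{L_R}e^{tq-sq^\alpha}q^{-\mu}\,dq,
\qquad (S_\mu v)(t)=\int\limits_0^\infty \varphi_\mu (t,s)v(s)\,ds.
$$
By Cauchy's theorem $\varphi_\mu$ does not depend on $R>0$. These kernels are
Wright functions, and the identities in Lemmas 1 and 3 belong to their known
operational calculus \cite{St,Ps}.

\begin{lem}
For all $N\ge 1$, with $C$ independent of $N,t,s$,
\begin{equation}\label{N}
|\varphi_\mu (t,s)|\le Ct^{\mu -1}\exp \left( 2N-\kappa N^\alpha
st^{-\alpha}\right) .
\end{equation}
Furthermore,
\begin{gather}
\partial_t\varphi_\mu =\varphi_{\mu -1},\quad
\partial_s\varphi_\mu =-\varphi_{\mu -\alpha},\quad
\varphi_\mu (t,s)=t^{\mu -1}\varphi_\mu (1,st^{-\alpha}),\label{id1}\\
\varphi_\mu (t,0)=t^{\mu -1}/\Gamma (\mu ),\qquad
t\varphi_0=\alpha s\varphi_{1-\alpha}.\label{id2}
\end{gather}
For $s,\rho >0$ we have $I^\rho \varphi_\mu =\varphi_{\mu +\rho}$,
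$\varphi_0\ge 0$ and $\varphi_{1-\alpha}\ge 0$.
\end{lem}

{\it Proof}. In the sector $|\arg q|\le \vartheta$ we have
$|e^{-sq^\alpha}|\le e^{-\kappa s|q|^\alpha}$. Take $R=N/t$ and substitute
$q=Rw$. Since $|e^{Nw}|\le e^N|e^w|$ on $L_1$,
$$
|\varphi_\mu (t,s)|\le R^{1-\mu}e^{N-\kappa sR^\alpha}
\int\limits_{L_1}|e^ww^{-\mu}|\,|dw|.
$$
This gives \eqref{N}, because $N^{1-\mu}\le Ce^N$. The identities \eqref{id1}
follow by differentiation and scaling. The first identity in \eqref{id2} is
Hankel's formula, and the second says that the integral of
$\partial_qe^{tq-sq^\alpha}$ over $L_R$ vanishes.

For $s>0$ and $q_0>R$, Fubini's theorem and Cauchy's formula give
\begin{equation}\label{lap}
\int\limits_0^\infty e^{-q_0t}\varphi_\mu (t,s)\,dt
=\frac1{2\pi i}\int\limits_{L_R}\frac{e^{-sq^\alpha}q^{-\mu}}{q_0-q}\,dq
=q_0^{-\mu}e^{-sq_0^\alpha}.
\end{equation}
The operator $I^\rho$ multiplies Laplace transforms by $q_0^{-\rho}$, so
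$I^\rho \varphi_\mu =\varphi_{\mu +\rho}$. The function
$F(q)=e^{-sq^\alpha}$ satisfies $-F'=\alpha sq^{\alpha -1}F$, whence by
induction $(-1)^jF^{(j)}\ge 0$ on $(0,\infty )$ for all $j$. Bernstein's
theorem \cite[Sect. XIII.4]{Fe} states that such a function is the Laplace
transform of a nonnegative measure. Thus $\varphi_0\ge 0$, and
$\varphi_{1-\alpha}\ge 0$ by \eqref{id2}. $\quad \Box$

\medskip
The next lemma is the source of all our estimates for the fractional
equation.

\begin{lem}
Let $v$ be continuous on $(0,\infty )$ and
$|v(s)|\le s^{-l/2}\exp (\omega s-\sigma_1r^2/s)$, where $\sigma_1>0$,
$l\in \mathbb R$, and either $r>0$, or $r=0$ and $l<2$. Put
$z=t^{-\alpha /2}r$. Then, with constants independent of $v$ and $r$,
\begin{equation}\label{key}
\int\limits_0^\infty |\varphi_\mu (t,s)v(s)|\,ds
\le Ct^{\mu +\alpha -1-\alpha l/2}\Lambda_{l-2}(z).
\end{equation}
For $\mu =0$, $\Lambda_{l-2}$ may be replaced by $\Lambda_{l-4}$.
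\end{lem}

{\it Proof}. Substitute $s=t^\alpha y$. By \eqref{N}, the integral is at most
$$
Ct^{\mu +\alpha -1-\alpha l/2}\int\limits_0^\infty y^{-l/2}\exp \left(
2N-\kappa N^\alpha y+\omega T^\alpha y-\sigma_1z^2/y\right) dy.
$$
Fix $N_0\ge 1$ with $\kappa N_0^\alpha /2\ge \omega T^\alpha +1$, and take
$N=N_0+\varepsilon z^{2/(2-\alpha )}$. For a small fixed $\varepsilon >0$,
$$
\tfrac12\left( \kappa N^\alpha y+\sigma_1z^2/y\right)
\ge \sqrt{\kappa \sigma_1}\,N^{\alpha /2}z
\ge \sqrt{\kappa \sigma_1}\,\varepsilon^{\alpha /2}z^{\frac2{2-\alpha}}
\ge 3\varepsilon z^{\frac2{2-\alpha}}.
$$
So the last integral does not exceed
$$
\exp \left( 2N_0-\varepsilon z^{\frac2{2-\alpha}}\right)
\int\limits_0^\infty y^{-l/2}e^{-y}e^{-\sigma_1z^2/(2y)}\,dy.
$$
For $l<2$ drop the last exponential; the integral is then a constant. For
$l>2$ drop $e^{-y}$ to get $Cz^{2-l}$. For $l=2$ drop $e^{-y}$ where $y<z^2$
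and the last exponential where $y>z^2$ to get $C(1+|\log z|)$. This proves
\eqref{key}. For $\mu =0$, write
$\varphi_0v=\alpha t^{-1}\varphi_{1-\alpha}\cdot sv$ and apply \eqref{key} to
$sv$, with $l-2$ in place of $l$. $\quad \Box$

\begin{lem}
Let $v\in C[0,\infty )$ and $|v(s)|\le Ce^{\omega s}$. Then $S_\mu v$ is smooth
for $t>0$, $\partial_tS_\mu v=S_{\mu -1}v$, and $(S_{1-\alpha}v)(t)\to v(0)$
as $t\to 0$. For $\mu \ge 0$, $\rho >0$,
\begin{equation}\label{frac}
I^\rho S_\mu v=S_{\mu +\rho}v,\qquad
\partial_tI^{1-\alpha}S_\mu v=S_{\mu -\alpha}v.
\end{equation}
If also $v\in C^1(0,\infty )$ and $e^{-\omega s}v'$ is integrable, then for
all $\mu$
\begin{equation}\label{parts}
S_\mu v'=S_{\mu -\alpha}v-v(0)\,t^{\mu -1}/\Gamma (\mu ).
\end{equation}
\end{lem}

{\it Proof}. By \eqref{N} with large $N$, we have
$|\varphi_\mu (t,s)|\le Ce^{-(\omega +1)s}$ locally uniformly in $t>0$. So we
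may differentiate in $t$ under the integral sign, and integration by parts in
$s$ gives \eqref{parts}. The identities \eqref{frac} follow from Lemma 1 by
Fubini's theorem, which is justified by \eqref{key} with $r=l=0$. Taking $v=1$,
$\mu =1$ in \eqref{parts} we get $S_{1-\alpha}1=1$. Hence
$(S_{1-\alpha}v)(t)=\int_0^\infty \varphi_{1-\alpha}(1,y)v(t^\alpha y)\,dy
\to v(0)$ by dominated convergence. $\quad \Box$

\medskip
{\bf 3.2.} {\it The parabolic equation}. This subsection is Levi's classical
construction \cite[Chapter 1]{Fr}, carried out for all $s>0$. The fundamental
solution of $\partial_sv=\sum a_{ij}(\zeta )\partial_i\partial_jv$ is
$$
G(s,x;\zeta )=(4\pi s)^{-n/2}(\det A(\zeta ))^{-1/2}
\exp \left( -\langle A(\zeta )^{-1}x,x\rangle /(4s)\right) .
$$
Write $g(s,x)=s^{-n/2}\exp (\omega s-\sigma |x|^2/s)$. Positive powers of $s$
and of $|x|/\sqrt s$ can be absorbed in $g$ by changing $\omega$ and $\sigma$.
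When these constants are kept fixed,
\begin{equation}\label{conv}
\int\limits_{\Rn}g(s-\tau ,x-y)g(\tau ,y-\xi )\,dy
=(\pi /\sigma )^{n/2}g(s,x-\xi ).
\end{equation}

Let $\mathcal D$ stand for $D_x^m$, with $k=|m|$, or for $\partial_s$, with
$k=2$. The matrices $A(\zeta )$ lie in a compact convex set of positive
definite matrices. Differentiating the Gaussian, also with respect to the
entries of $A$, we find that
$$
|\mathcal DG(s,x;\zeta )|\le Cs^{-k/2}g(s,x),\quad
|\mathcal DG(s,x;\zeta )-\mathcal DG(s,x;\zeta')|
\le C|\zeta -\zeta'|^\gamma s^{-k/2}g(s,x).
$$
Also $\int (\mathcal DG)(s,x-y;\zeta )\,dy=\mathcal D1$, which is $1$ for
$k=0$ and $0$ otherwise. Subtracting $h(x)$ times this identity, taken at
$\zeta =x$, we obtain for bounded continuous $h$
\begin{multline}\label{canc}
\Bigl| \mathcal D\int\limits_{\Rn}G(s,x-y;y)h(y)\,dy-h(x)\mathcal D1\Bigr| \\
\le Cs^{-k/2}\int\limits_{\Rn}g(s,x-y)\left\{ |h(y)-h(x)|
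+s^{\gamma /2}|h(x)|\right\} dy.
\end{multline}
Below $\| h\| =\sup |h|$.

\begin{lem}
There is a function $p(s,x;\xi )=G(s,x-\xi ;\xi )+W(s,x;\xi )\ge 0$,
continuous for $s>0$ together with $\partial_sp$ and $D_x^mp$, $|m|\le 2$,
such that $\partial_sp=Bp$ and
\begin{equation}\label{W}
|D_x^mW(s,x;\xi )|\le Cs^{(\gamma -|m|)/2}g(s,x-\xi ),\quad s>0,\ |m|\le 2.
\end{equation}
If $h$ is bounded and continuous, then
$P_sh(x)=\int p(s,x;\xi )h(\xi )\,d\xi$ tends to $h(x)$ locally uniformly as
$s\to 0$, satisfies $\partial_sP_sh=BP_sh$, and for $|m|\le 2$
\begin{equation}\label{P}
|D_x^mP_sh(x)-h(x)D^m1|\le Cs^{-|m|/2}\int\limits_{\Rn}g(s,x-y)
\left\{ |h(y)-h(x)|+s^{\gamma /2}\| h\| \right\} dy.
\end{equation}
\end{lem}

{\it Proof}. Denote
$(F\star H)(s,x;\xi )=\int_0^sd\tau \int F(s-\tau ,x;y)H(\tau ,y;\xi )\,dy$.
Put $p_0(s,x;\xi )=G(s,x-\xi ;\xi )$ and
$$
K=(B-\partial_s)p_0=\sum [a_{ij}(x)-a_{ij}(\xi )]\partial_i\partial_jp_0
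+\sum b_j(x)\partial_jp_0+c(x)p_0.
$$
With $d=|x-x'|$, we have
\begin{gather}
|K(s,x;\xi )|\le Cs^{\gamma /2-1}g(s,x-\xi ),\label{K1}\\
|K(s,x;\xi )-K(s,x';\xi )|\le Cd^{\gamma /2}s^{\gamma /4-1}
[g(s,x-\xi )+g(s,x'-\xi )].\label{K2}
\end{gather}
The first bound follows from (B${}_1$), and it implies the second if
$d^2\ge s$. If $d^2<s$, then $|y-\xi |^2\ge |x-\xi |^2/2-s$ for $y$ on the
segment $[x,x']$. The increments of the coefficients contribute at most
$Cd^\gamma s^{-1}g(s,x-\xi )$. By the mean value theorem, those of $p_0$ and
its derivatives contribute at most $Cd\,s^{(\gamma -3)/2}g(s,x-\xi )$. Both
are bounded by the right-hand side of \eqref{K2}.

Let $\Phi =\sum_{j\ge 1}K^{\star j}$. Keeping the constants of \eqref{K1}
fixed, we get from \eqref{conv} and the Beta integral
$$
|K^{\star j}|\le \frac{C^js^{(j-1)\gamma /2}}{\Gamma (j\gamma /2)}\,
s^{\gamma /2-1}g(s,x-\xi ).
$$
Since $s^a\le \Gamma (a+1)M^{-a}e^{Ms}$ for $a\ge 0$, the fractions have sum
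at most $Ce^{Ms}$ when $M$ is large. Thus $\Phi$ is continuous and satisfies
\eqref{K1}. It satisfies \eqref{K2} too, by \eqref{conv} and the equation
$\Phi =K+K\star \Phi$.

Define $W=p_0\star \Phi =\int_0^sJ\,d\tau$, where
$J=\int p_0(s-\tau ,x;y)\Phi (\tau ,y;\xi )\,dy$. By \eqref{conv},
$$
|\mathcal DJ|\le C(s-\tau )^{-k/2}\tau^{\gamma /2-1}g(s,x-\xi ),\quad k\le 2.
$$
When $k=2$ and $\tau >s/2$, we use instead \eqref{canc} with
$h=\Phi (\tau ,\cdot \,;\xi )$. Together with \eqref{K1}, \eqref{K2} for
$\Phi$ and \eqref{conv}, it gives
$$
|\mathcal DJ|\le C(s-\tau )^{\gamma /4-1}s^{\gamma /4-1}g(s,x-\xi ).
$$
Likewise, \eqref{canc} with $k=0$ shows that $J\to \Phi (s,x;\xi )$ locally
uniformly as $\tau \to s$. Therefore the derivatives
$\mathcal D\int_\varepsilon^{s-\varepsilon}J\,d\tau$ converge locally
uniformly as $\varepsilon \to 0$. In the limit we obtain the continuous
derivatives
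$$
D_x^mW=\int\limits_0^sD_x^mJ\,d\tau ,\qquad
\partial_sW=\Phi +\int\limits_0^s\partial_sJ\,d\tau .
$$
These formulas give \eqref{W} and
$(\partial_s-B)p=-K+\Phi -K\star \Phi =0$. The assertions about $P_sh$ follow
from \eqref{canc} and \eqref{W}.

Finally, let $h\ge 0$, $\varepsilon >0$, and
$w=P_sh+\varepsilon e^{Ms}(1+|x|^2)$. For large $M$ we have
$(\partial_s-B)w>0$. In any strip $0\le s\le s_0$, the function $w$ is positive
for $s=0$ and for large $|x|$. At a zero of $w$ with the least $s$ we would
have $\partial_sw\le 0\le Bw$, which is impossible. Letting
$\varepsilon \to 0$ we get $P_sh\ge 0$, and so $p\ge 0$. $\quad \Box$

\section{THE GREEN MATRIX}

{\bf 4.1.} {\it Definition and nonnegativity}. Applying the transforms in the
variable $s$, we set
\begin{equation}\label{def}
(Z,Z_0,V_Z)=S_{1-\alpha}(p,G,W),\qquad (Y,Y_0,V_Y)=S_0(p,G,W).
\end{equation}
Part c) of the Theorem holds because $p$, $\varphi_0$ and
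$\varphi_{1-\alpha}$ are nonnegative.

For the frozen operator $W=0$, so Sect. 5 will show in particular that
$\{ Z_0,Y_0\}$ is its Green matrix. It is the one used in \cite{EK}. Indeed,
with $a=\langle A(\zeta )\eta ,\eta \rangle$, the Fourier transform of $Z_0$ at
$\eta$ is the Mittag-Leffler function
$$
S_{1-\alpha}[e^{-as}]=\frac1{2\pi i}\int\limits_{L_R}
\frac{e^{tq}q^{\alpha -1}}{q^\alpha +a}\,dq=E_\alpha (-at^\alpha ),
$$
and $Y_0=\partial_tI^\alpha Z_0$ by Lemma 3. These are the relations that
determine $Z_0$ and $Y_0$ in \cite[Sect. 2.1]{EK}.

\medskip
{\bf 4.2.} {\it Estimates}. Away from the diagonal we may differentiate
\eqref{def} in $x$ under the integral sign. Lemma 2 with $v=D_x^mW$ and
$l=n+|m|-\gamma$ gives exactly \eqref{VZ} and \eqref{VY}. With $v=D_x^mG$ and
$l=n+|m|$ it gives
\begin{equation}\label{SG}
|S_\mu D_x^mG|\le Ct^{\mu +\alpha -1-\alpha (n+|m|)/2}\Lambda_k(z),
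\end{equation}
where $k=n+|m|-2$ for $\mu \ne 0$, and $k=n+|m|-4$ for $\mu =0$. This contains
the first two estimates of the Proposition.

If $|m|$ is odd, then $s^{|m|/2}D_x^mG/G$ is an odd polynomial in $x/\sqrt s$,
so that $|D_x^mG|\le C|x|s^{-(|m|+1)/2}g$. Lemma 2 with $l=n+|m|+1$ then gives
\eqref{SG} with $z\Lambda_{k+1}(z)$ in place of $\Lambda_k(z)$. For $k=0$ this
factor is $\E (z)$.

By these estimates all the kernels tend to zero as $t\to 0$ off the diagonal.
Hence \eqref{frac} yields
$$
\D Z_0=S_{1-2\alpha}G,\qquad \D V_Z=S_{1-2\alpha}W,\qquad
\D V_Y=S_{-\alpha}W.
$$
The third estimate of the Proposition is thus a case of \eqref{SG}. Lemma 2
with $l=n-\gamma$ gives
\begin{equation}\label{DV}
|\D V_Z|+t^{1-\alpha}|\D V_Y|\le Ct^{\alpha (\gamma -n-2)/2}
\Lambda_{n-2-\gamma}(z),
\end{equation}
which implies the bounds claimed for these derivatives. All the estimates of
the kernels are now proved, apart from their refinement for $n=1$.

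\section{THE CAUCHY PROBLEM}

{\bf 5.1.} {\it The initial condition}. For bounded continuous $h$ put
$$
U_\mu (t)h(x)=\int\limits_0^\infty \varphi_\mu (t,s)P_sh(x)\,ds.
$$
Since $\| P_sh\| \le Ce^{\omega s}\| h\|$, Lemmas 2 and 3 give
\begin{equation}\label{U}
\| U_\mu (t)h\| \le Ct^{\mu +\alpha -1}\| h\| ,\qquad
\partial_tU_\mu (t)h=U_{\mu -1}(t)h.
\end{equation}
Write $f(\tau )=f(\tau ,\cdot )$. By Fubini's theorem, \eqref{rep} reads
$$
u=u_1+u_2,\qquad u_1(t)=U_{1-\alpha}(t)u_0,\qquad
u_2(t)=\int\limits_0^tU_0(\tau )f(t-\tau )\,d\tau .
$$
Thus $u$ is bounded and $\| u_2(t)\| \le Ct^\alpha$. By Lemma 3,
$u_1(t,x)\to u_0(x)$ as $t\to 0$. This proves \eqref{ic}.

\medskip
{\bf 5.2.} {\it The equation}. Here we assume that $u_0$ is locally H\"older
continuous; for $n=1$ this assumption is removed in Sect. 6.2. Let $h$ be
$u_0$ or $f(\tau )$, and let $x$ range over a fixed ball. As $h$ is bounded,
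$|h(y)-h(x)|\le C|y-x|^\theta$ for all $y\in \Rn$, with $C$ and
$\theta \in (0,\gamma ]$ independent of $\tau$. By \eqref{P},
$$
|D_x^mP_sh(x)|\le Cs^{\theta /2-1}e^{\omega s},\quad |m|\le 2.
$$
So $U_\mu (t)h$ may be differentiated twice in $x$ under the integral sign,
and Lemma 2 with $r=0$, $l=2-\theta$ gives
\begin{equation}\label{DU}
|D_x^mU_\mu (t)h(x)|\le Ct^{\mu -1+\alpha \theta /2},\quad |m|\le 2.
\end{equation}
Since $BP_sh=\partial_sP_sh$, the identity \eqref{parts} becomes
\begin{equation}\label{BU}
BU_\mu (t)h=U_{\mu -\alpha}(t)h-\frac{t^{\mu -1}}{\Gamma (\mu )}h.
\end{equation}

For $\mu =1-\alpha$ and $h=u_0$, the right-hand side is $\D u_1$, by
\eqref{frac}. Hence $u_1$ is a classical solution of the homogeneous equation.

For $\mu =0$ we have $1/\Gamma (\mu )=0$, and \eqref{BU} says that
$BU_0(t)h=\partial_tU_{1-\alpha}(t)h$. The bound \eqref{DU} is integrable at
$t=0$, so that, by Lemma 3,
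\begin{equation}\label{int}
I^{1-\alpha}[U_0(\cdot )h](t)=U_{1-\alpha}(t)h
=h+\int\limits_0^tBU_0(t')h\,dt'.
\end{equation}
The same bound allows us to differentiate $u_2$ twice in $x$ under the
integral sign. By dominated convergence, applied in turn to the integrals in
$\xi$, $s$ and $\tau$, the functions $D_x^mu_2$, $|m|\le 2$, are continuous in
$(t,x)$. Now Fubini's theorem and \eqref{int} give, as in
\cite[Sect. 2]{CKKW},
$$
I^{1-\alpha}u_2(t)=\int\limits_0^t\Bigl[ f(\tau )+\int\limits_\tau^t
BU_0(t'-\tau )f(\tau )\,dt'\Bigr] d\tau
=\int\limits_0^t[f(t')+Bu_2(t')]\,dt'.
$$
The last integrand is continuous. Therefore $I^{1-\alpha}u_2$ is continuously
differentiable in $t$, and $\D u_2=f+Bu_2$. So $u$ is a classical solution.

\medskip
{\bf 5.3.} {\it Regularity in time}. We prove part b). Put
$\beta =\alpha +\lambda <1$. For $\tau =0$, \eqref{hol} holds because $u$ is
bounded. By \eqref{U}, the $t$-derivatives of $t^\nu u_1$ and of $t^\nu$ are
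$O(t^{\beta -1})$, so both functions are H\"older continuous with the exponent
$\beta$. As $u_2$ is bounded, it remains to show that
$t^\nu \| u_2(t+d)-u_2(t)\| \le Cd^\beta$ for $0\le t<t+d\le T$.

We use the decomposition from the Hardy--Littlewood theorem on fractional
integrals (see \cite[Sect. 3.1]{SKM}):
\begin{multline*}
u_2(t+d)-u_2(t)=\int\limits_0^t[U_0(\tau +d)-U_0(\tau )]
[f(t-\tau )-f(t)]\,d\tau \\
+\int\limits_0^dU_0(\tau )[f(t+d-\tau )-f(t)]\,d\tau
+\int\limits_t^{t+d}U_0(\tau )f(t)\,d\tau .
\end{multline*}
By \eqref{U} and \eqref{fhol}, the first term is bounded by
$C\int_0^\infty \tau^{\beta -1}\min (1,d/\tau )\,d\tau =Cd^\beta$, and the
second by $Cd^\alpha d^\lambda$. The third, multiplied by $t^\nu$, is bounded
by $C\int_t^{t+d}\tau^{\beta -1}\,d\tau \le Cd^\beta$. This proves
\eqref{hol}.

\section{THE ONE-DIMENSIONAL CASE}

For $n=1$ we have $B=a(x)\partial_x^2+b(x)\partial_x+c(x)$ with
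$a\ge \delta$. Both remaining assertions are obtained by solving an equation
for the second derivative.

\medskip
{\bf 6.1.} {\it Estimates}. The bounds of Sect. 4.2 already have the factor
$\E$, except those for $\partial_x^2Z_0$, $\partial_x^3Z_0$ and
$\partial_x^2V_Z$. By \eqref{parts}, for $x\ne 0$ and $j=0,1$,
$$
a(\zeta )\partial_x^{j+2}Z_0=S_{1-\alpha}\partial_s\partial_x^jG
=S_{1-2\alpha}\partial_x^jG.
$$
By \eqref{SG} and its refinement for odd orders, this is bounded by
$Ct^{-\alpha (j+3)/2}\E (z)$, as required. Next, applying $S_{1-\alpha}$ to the
equation $\partial_sW=BW+K$, we get for $x\ne \xi$
$$
a(x)\partial_x^2V_Z=\D V_Z-[a(x)-a(\xi )]\partial_x^2Z_0
-(b\,\partial_x+c)(Z_0+V_Z).
$$
Here $|a(x)-a(\xi )|\le Ct^{\alpha \gamma /2}z^\gamma$. By \eqref{DV} and the
bounds already proved, each term on the right is at most
$Ct^{\alpha (\gamma -3)/2}\E (z)$ in absolute value.

\medskip
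{\bf 6.2.} {\it Continuous initial functions}. Let $u_0$ be bounded and
continuous. Its mollifications $h_j$ are uniformly bounded and tend to $u_0$
locally uniformly. For $m=0,1$ and each $s>0$, the functions
$\partial_x^mP_sh_j$ tend to $\partial_x^mP_su_0$ locally uniformly in $x$, and
they are bounded by $Cs^{-m/2}e^{\omega s}$. By dominated convergence,
$U_\mu (t)h_j\to U_\mu (t)u_0$ in $C^1$ on compact sets, for each $t>0$. The
identity \eqref{BU} for $h_j$ now shows that the second derivatives converge
locally uniformly too. Hence $U_\mu (t)u_0\in C^2$ and \eqref{BU} holds for
$h=u_0$. This is all that Sect. 5.2 requires of $u_0$.

The Proposition and the Theorem are proved. $\quad \Box$

\section{COUNTEREXAMPLES}

The examples below concern the very kernels of \cite{EK}. Indeed, by
\eqref{lap} the convolution in $t$ of $\varphi_0(\cdot ,s)$ and
$\varphi_\mu (\cdot ,s')$ is $\varphi_\mu (\cdot ,s+s')$. Hence
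$S_\mu (F\star H)=(S_0F)\star (S_\mu H)$ off the diagonal, for
$\mu =0,1-\alpha$ and the kernels of Sect. 3.2. So $S_{1-\alpha}$ and $S_0$
carry the series $W=\sum p_0\star K^{\star j}$, term by term, into the two
Levi series defined by (5.1)--(5.4) in \cite{EK}.

\medskip
{\bf 7.1.} {\it The range of $\gamma_0$ in \eqref{iv}}. Let $n=4$,
$B=a(x)\Delta$, $a(x)=1+\min (|x|^\gamma ,1)$, and let $H(\tau ,\eta )$ be the
heat kernel of $\Delta$. The last argument in the proof of Lemma 4, applied to
$\pm (P_s1-1)$, shows that $P_s1=1$. Therefore
$$
w(s):=\int\limits_{\mathbb R^4}W(s,0;\xi )\,d\xi
=\int\limits_{\mathbb R^4}\left[ H(1,\eta )-H(a(\sqrt s\eta ),\eta )\right]
d\eta .
$$
By the mean value theorem $s^{-\gamma /2}w(s)$ is bounded, and as $s\to 0$ it
tends to
$$
-\int\limits_{\mathbb R^4}|\eta |^\gamma \partial_\tau H(1,\eta )\,d\eta
=-\frac{\gamma}2\int\limits_{\mathbb R^4}|\eta |^\gamma H(1,\eta )\,d\eta <0.
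$$
Scaling as in \eqref{id1} and dominated convergence give, as $t\to 0$,
$$
\int V_Z(t,0;\xi )\,d\xi \sim -c_1t^{\alpha \gamma /2},\qquad
\int V_Y(t,0;\xi )\,d\xi \sim -c_2t^{\alpha -1+\alpha \gamma /2},
$$
with $c_1,c_2>0$. By \eqref{iv} with $m=0$, these integrals would be
$O(t^{\alpha (2\gamma -3\gamma_0)/2})$ and
$O(t^{\alpha -1+\alpha (3\gamma -5\gamma_0)/4})$. This forces
$\gamma_0\ge \gamma /3$ and $\gamma_0\ge \gamma /5$, respectively.

\medskip
{\bf 7.2.} {\it The frozen kernels}. Let $n=4$. Then
$Y_0(1,x;\zeta )=\alpha \int_0^\infty \varphi_{1-\alpha}(1,s)\,
sG(s,x;\zeta )\,ds$ tends to infinity as $x\to 0$, because
$\varphi_{1-\alpha}(1,0)>0$ and $sG(s,0;\zeta )=C/s$. The estimates
(2.14)--(2.16) of \cite{EK} say that its derivatives of orders $1,2,3$ are
$O(1)$, $O(|\log |x||)$ and $O(|x|^{-1}|\log |x||)$ near the origin. Any one of
these, integrated along a ray, would make $Y_0$ bounded on that ray.

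For $n=2$ we have
$\D Z_0(t,x;\zeta )=t^{-2\alpha}(\D Z_0)(1,t^{-\alpha /2}x;\zeta )$, which
dictates the power of $t$ in (2.10) of \cite{EK}.

\medskip
{\bf 7.3.} {\it The condition \eqref{fhol}}. Let $B=\Delta$, $u_0=0$ and
$f(t,x)=(t-t_0)_+^\varepsilon$, where $0<t_0<T$ and $0<\varepsilon <\lambda$.
By \eqref{parts} with $\mu =\alpha$, we have
$S_01=t^{\alpha -1}/\Gamma (\alpha )$. Hence
$$
u=I^\alpha f=\frac{\Gamma (1+\varepsilon )}{\Gamma (1+\alpha +\varepsilon )}
(t-t_0)_+^{\alpha +\varepsilon}.
$$
For no $\nu$ is $t^\nu u$ H\"older continuous at $t_0$ with the exponent
$\alpha +\lambda$.

\end{document}
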